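\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sn}{Sn}
\DeclareMathOperator{\Cs}{Cs}
\DeclareMathOperator{\Tn}{Tn}
\DeclareMathOperator{\Ct}{Ct}

\begin{document}

\title[Chaos and braids on surfaces of constant curvature]{Chaos in the two-body problem on surfaces of constant curvature, and braids of $n$ bodies on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for all masses, the reduced two-body problem in the hyperbolic plane and on the sphere has positive topological entropy and no additional real analytic first integral. On the sphere we also prove that, for any number of bodies with any masses, a single level of energy and momentum contains relative periodic solutions of every pure braid type.
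\end{abstract}

\maketitle

\section{Introduction}

This paper deals with chaotic motions of the gravitational $n$-body problem in the hyperbolic plane $\mathcal H^2$ and on the sphere $S^2$. We are first of all interested in two bodies, whose motion is integrable in the flat case and has long been expected to be chaotic in the curved one. On the sphere our method applies to any number of bodies.

The Kepler problem with a fixed center is integrable on both surfaces \cite{KH}. When both bodies move there is no reduction to that problem, and the quotient by isometries is a Hamiltonian system with two degrees of freedom \cite{BGMM,Sh}. Maciejewski and Przybylska \cite{MP}, continuing work of Ziglin, proved that the restricted problem has no additional meromorphic first integral, and Shchepetilov \cite{Sh} proved this for the full reduced problem. These theorems concern the complexified equations. They do not exclude a real analytic integral, and they do not produce any complicated real motion. Chaotic regions have been observed numerically \cite{BMB,BMK}, while the rigorous results on the real dynamics concern regular motions: relative equilibria and their stability \cite{BGMM,GMPR}, and periodic and quasi-periodic orbits \cite{Ja}. As far as we know, neither the existence of chaos nor real analytic non-integrability had been proved for any pair of positive masses.

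A second question goes back to Poincar\'e and is one of the four open questions in Montgomery's book \cite{Mo2}: is every braid traced by a periodic solution of the $n$-body problem? For strong forces, minimization of the action realizes all tied braid classes \cite{Mo1}, but for Newtonian forces the minimizers may collide. The closest result for Newtonian forces is due to Moeckel and Montgomery \cite{MM}. They realize every class, modulo rotations, for three bodies in the plane with equal or nearly equal masses.

We settle the first problem on both surfaces and the second one on the sphere, in each case for arbitrary masses. Theorem \ref{T:two} states that, for every large enough value of the momentum, the reduced two-body flow has compact collision-free invariant sets of positive topological entropy. It also states that every real analytic invariant first integral depends on the energy and the Casimir function. Theorem \ref{T:braids} states that, for every $n\ge2$, all pure braids are traced by solutions on $S^2$ which are periodic in a rotating frame. These solutions can be taken with one common energy and momentum, and the reduced flow on that level has positive entropy.

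Our approach is related to the work of Garc\'ia-Naranjo, Marrero, P\'erez-Chavela and Rodr\'iguez-Olmos \cite{GMPR}. They use a substitute for the center of mass to bring two bodies to a canonical configuration by an isometry, and then study the augmented Hamiltonian. They also explain their hyperbolic relative equilibria as a balance between gravity and the spreading of geodesics. We apply a similar normalization to all the states of a small cluster that travels along a geodesic with large speed $\omega$. The balance occurs at distances of order $\omega^{-2/3}$. At this scale the center of mass separates, and the augmented Hamiltonian tends to that of the flat problem with a tidal force, as in Hill's lunar theory. The tidal force has the sign of the curvature, and we construct symbolic dynamics for each sign.

Several ideas are borrowed. Chaos produced by repeated close encounters is familiar from the work of Bolotin and MacKay \cite{BM}. For $n=2$, the recurrence \eqref{E:rec} below is equivalent to a map of H\'enon that was studied by Devaney \cite{De}. We use stretching of paths as in \cite{PZ}, and a degree argument in the spirit of \cite{ZG}. That symbolic dynamics obstructs analytic integrals is classical \cite{Mos}.

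The paper is organized in the following way. Section \ref{S:prel} fixes coordinates and records a fact about braids. In section \ref{S:form} we formulate the problem, define the canonical position and derive the limit equations. Sections \ref{S:hyp} and \ref{S:sph} treat the hyperbolic and the spherical case. In section \ref{S:int} we state the main theorems without reference to coordinates and complete their proofs. An Appendix contains the general result on analytic integrals that we need.

\section{Preliminaries}\label{S:prel}

Let $M_\kappa$ be $S^2$ if $\kappa=1$ and $\mathcal H^2$ if $\kappa=-1$. We write $\Sn,\Cs,\Tn,\Ct$ for $\sin,\cos,\tan,\cot$ in the first case and for the corresponding hyperbolic functions in the second. Thus $\Cs^{-2}=1+\kappa\Tn^2$.

Fix an oriented geodesic $\Gamma$. In Fermi coordinates $(X,Y)$ along $\Gamma=\{Y=0\}$ the metric is $\Cs^2(Y)\,dX^2+dY^2$, and a basis of Killing fields is
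\begin{equation}\label{E:Killing}
\partial_X,\qquad f(X)\,\partial_Y-f'(X)\Tn(Y)\,\partial_X\quad (f=\Cs,\ \Sn).
\end{equation}
We call the flow of $\partial_X$ the translations along $\Gamma$. On $S^2$ these are rotations.

The masses $m_1,\dots,m_n$ are positive. By a change of the unit of time we assume that the gravitational constant is $1$ and that $\sum m_i=1$. For $v\in\R^n$ we put $\bar v=\sum m_iv_i$ and $v_{ij}=v_i-v_j$. The space $E=\{v:\bar v=0\}$ carries the scalar product $\langle v,v'\rangle=\sum m_iv_iv_i'$, for which $\|v\|^2=\sum_{i<j}m_im_jv_{ij}^2$.

\subsection{A property of pure braids}

Consider the space of $n$ distinct labelled points $(x_i,y_i)$ in the plane. Its fundamental group is the pure braid group $P_n$. The \emph{braid type} of a loop is its free homotopy class, that is, a conjugacy class of $P_n$.

For an order $o$ of the labels, let $\mathcal X_o$ be the set of configurations whose abscissae increase strictly in the order $o$. Let $\mathcal Y_+=\{y_1<\dots<y_n\}$ and $\mathcal Y_-=\{y_1>\dots>y_n\}$. These sets and the intersections $\mathcal X_o\cap\mathcal Y_\pm$ are convex and nonempty. Hence all paths made of three consecutive arcs in $\mathcal Y_-$, $\mathcal X_o$, $\mathcal Y_+$ define the same homotopy class $\mathfrak b_o$ of paths from $\mathcal Y_-$ to $\mathcal Y_+$. We take the base point of $P_n$ in $\mathcal Y_-$.

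\begin{proposition}\label{P:braids}
Every element of $P_n$ is a product of elements of the form $\mathfrak b_o\mathfrak b_{o'}^{-1}$.
\end{proposition}

\begin{proof}
Given $i<j$, choose $o$ with $i,j$ as its last two labels, and obtain $o'$ by exchanging them. Represent $\mathfrak b_o$ and $\mathfrak b_{o'}$ by paths in which the points $i,j$ stay in $x>0$, while the others stay in $x<0$ and move in the same way in both paths. In the loop $\mathfrak b_o\mathfrak b_{o'}^{-1}$ the other points retrace their motion, so they may be held fixed. The points $i,j$ turn once around each other in front of them. This is Artin's generator $A_{ij}$ or its inverse. The $A_{ij}$ generate $P_n$ (see \cite{Bi}), and the family of elements $\mathfrak b_o\mathfrak b_{o'}^{-1}$ is closed under inversion.
\end{proof}

\section{Geometric formulation and the canonical position}\label{S:form}

The configuration space consists of the $n$-tuples of points of $M_\kappa$ with no coincident pair and, on the sphere, no antipodal pair. Let $d_{ij}$ be the mutual distances and let $P_i,Q_i$ be the momenta conjugate to $X_i,Y_i$. The Hamiltonian is
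\[
h=\sum_i\frac1{2m_i}\left(\frac{P_i^2}{\Cs^2(Y_i)}+Q_i^2\right)-\sum_{i<j}m_im_j\Ct(d_{ij}).
\]
By \eqref{E:Killing}, the momentum map $J$ of the group $G$ of orientation preserving isometries has components
\[
J_0=\sum_iP_i,\qquad J_f=\sum_i\big(f(X_i)Q_i-f'(X_i)\Tn(Y_i)P_i\big)\quad(f=\Cs,\Sn).
\]
For $\omega>0$, let $\mu_\omega$ be the value given by $J_0=\omega$ and $J_{\Cs}=J_{\Sn}=0$. It is the momentum of a unit mass moving along $\Gamma$ with speed $\omega$. Its stabilizer is the group of translations along $\Gamma$, and the reduced phase space is the quotient of $J^{-1}(\mu_\omega)$ by this group.

\begin{definition}
A state with all $X_i$ close to $0$ is in \emph{canonical position}, with speed $\omega$, if $J=\mu_\omega$ and $\sum_im_i\Sn(2X_i)=0$.
\end{definition}

For two bodies in $\mathcal H^2$, the last condition says that the origin is the hyperbolic center of mass, in the sense of \cite{GMPR}, of the projections of the bodies on $\Gamma$. A small cluster with momentum $\mu_\omega$ has exactly one translate in canonical position.

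We now put $\omega=\delta^{-3/2}$, use $\omega t$ as the new time, and set
\[
X_i=\delta x_i,\quad Y_i=\delta y_i,\quad P_i=m_i\omega(1+\delta u_i),\quad Q_i=m_i\omega\delta w_i .
\]
From here on $t$ denotes the new time and a prime denotes $d/dt$. The augmented Hamiltonian $h-\omega J_0$ generates the motion seen from a frame that translates with speed $\omega$. A substitution gives $\delta(h-\omega J_0+\omega^2/2)=H_\delta$, where
\[
H_\delta=\sum_i\frac{m_i}2\left(u_i^2+w_i^2+\kappa(1+\delta u_i)^2\frac{\Tn^2(\delta y_i)}{\delta^2}\right)-\sum_{i<j}m_im_j\,\delta\Ct(d_{ij}).
\]
Since $\delta^3\omega^2=1$, the equations in that frame are $m_ix_i'=\partial H_\delta/\partial u_i$ and $m_iu_i'=-\partial H_\delta/\partial x_i$, and likewise for $y_i,w_i$.

Let $r_{ij}=(x_{ij}^2+y_{ij}^2)^{1/2}$. The function $d_{ij}^2/\delta^2$ is analytic up to $\delta=0$, where it equals $r_{ij}^2$, and $d\Ct(d)$ is analytic in $d^2$. So, away from collisions, $H_\delta$ is analytic up to $\delta=0$, with
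\[
H_0=\sum_i\frac{m_i}2(u_i^2+w_i^2+\kappa y_i^2)-\sum_{i<j}\frac{m_im_j}{r_{ij}}.
\]

\begin{proposition}\label{P:limit}
Let $\mathcal K$ be a compact set of points $(x,y,u,w)\in E^4$ with all $r_{ij}>0$. For small $\delta>0$, a fixed neighborhood of $\mathcal K$ is a chart of the reduced phase space at momentum $\mu_\omega$. In this chart the reduced vector field and its first integral $H_\delta$ are jointly analytic in the point and in $\delta$, up to $\delta=0$. The energy is $h=\omega^2/2+H_\delta/\delta$. For $\delta=0$ the equations are $x'=u$, $y'=w$ and
\begin{equation}\label{E:limit}
x_i''=-\sum_{j\ne i}\frac{m_jx_{ij}}{r_{ij}^3},\qquad
y_i''=-\kappa y_i-\sum_{j\ne i}\frac{m_jy_{ij}}{r_{ij}^3}.
\end{equation}
\end{proposition}

\begin{proof}
Split each of $x,y,u,w\in\R^n$ into its mean and its component in $E$. The four functions that define the canonical position are
\begin{align*}
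\frac{J_0-\omega}{\omega\delta}&=\bar u, & \frac{J_{\Cs}}{\omega\delta}&=\bar w+O(\delta),\\
\frac{J_{\Sn}}{\omega\delta}&=-\bar y+O(\delta), & \frac1{2\delta}\sum_im_i\Sn(2\delta x_i)&=\bar x+O(\delta^2),
\end{align*}
and they are analytic up to $\delta=0$. By the implicit function theorem, their vanishing determines the four means as analytic functions of $\delta$ and of the components in $E^4$. These functions vanish at $\delta=0$. The components in $E^4$ and their time derivatives are invariant under translations along $\Gamma$. Substituting the means in these derivatives therefore gives the reduced vector field. At $\delta=0$ it is the Hamiltonian vector field of $H_0$ on $E^4$.
\end{proof}

When we use coordinates or sections defined by $x',y'$ for $\delta>0$, these symbols stand for $u,w$.

\section{Hyperbolic case}\label{S:hyp}

Let $\kappa=-1$ and $n=2$. In this section $x,y,r$ denote $x_{12},y_{12},r_{12}$. Equations \eqref{E:limit} become
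\begin{equation}\label{E:hyp}
x''=-\frac{x}{r^3},\qquad y''=y-\frac y{r^3},
\end{equation}
with the integral $e=H_0/(m_1m_2)=\frac12(x'^2+y'^2-y^2)-1/r$. The equilibria $(0,\pm1)$ are the limits of the hyperbolic relative equilibria of \cite{GMPR}. We look for solutions that alternate close passages with long excursions near the $x$-axis.

Put $\alpha=y+y'$ and $\beta=y-y'$. Then
\begin{equation}\label{E:ab}
\alpha'=\alpha-\frac y{r^3},\qquad \beta'=-\beta+\frac y{r^3},\qquad x'^2=2e+\frac2r+\alpha\beta .
\end{equation}
For $a>0$ consider the open sets
\[
\mathcal C=\{|\beta|<|\alpha|/2\},\qquad \mathcal O=\{|\beta|<\max(|\alpha|,a)/2\}.
\]

\begin{lemma}\label{L:cone}
As long as $r\ge2$, we have $|\alpha|'\ge|\alpha|/2$ in the closure of $\mathcal C$ and $|\beta|'\le-|\beta|/2$ outside $\mathcal C$. Consequently $\mathcal C$ and $\mathcal O$ are forward invariant while $r\geq 2$. A solution that stays in $r\ge2$ enters $\mathcal O$ within a time bounded in terms of $a$ and its initial $|\beta|$.
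\end{lemma}

\begin{proof}
We have $|y|/r^3\le(|\alpha|+|\beta|)/16$. This is at most $3|\alpha|/32$ in the closure of $\mathcal C$, and at most $3|\beta|/16$ outside $\mathcal C$. The assertions follow from \eqref{E:ab}.
\end{proof}

Let $L$ be large and $\eta=L^{-1/2}$. In an energy level, define the sections
\[
\Sigma_\pm=\{x=\pm L,\ \pm x'<0,\ |\alpha|\le\eta,\ |\beta|\le\eta/2\}.
\]
For $e=0$, \eqref{E:ab} gives $1/L\le x'^2\le3/L$ on these sections, and hence $rr'=xx'+yy'<0$. For small $e$ and $\delta$ they are therefore transverse to the flow, with coordinates $(\alpha,\beta)$. For $0<a<\eta$ and $j,\sigma\in\{+,-\}$ we define four disjoint quadrilaterals
\[
I_{j,\sigma}=\{p\in\Sigma_j:\ a\le\sigma\alpha\le\eta,\ |\beta|\le|\alpha|/2\}.
\]
Each has an \emph{inner edge} $|\alpha|=a$ and an \emph{outer edge} $|\alpha|=\eta$.

\subsection{The passage at zero energy}

\begin{lemma}\label{L:zero}
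There are $L$, $a$ and $T$ such that, for $e=0$, the solution of \eqref{E:hyp} starting at any $p\in I_{j,\sigma}$ has the following properties.
\begin{enumerate}
\item It is collision-free for $t\ge0$, and it does not meet $\Sigma_+\cup\Sigma_-$ for $t>0$.
\item If $p$ is on the outer edge then $\sigma\alpha(T)>\eta$. If $p$ is on the inner edge then $\sigma\alpha(T)<-\eta$.
\item If $|\alpha(T)|\le\eta$, then $jx(T)<-L$ and the state at time $T$ is in $\mathcal O$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the symmetries $x\mapsto-x$ and $y\mapsto-y$ we may take $j=\sigma=+$. We use the Levi-Civita variables $x+iy=(U+iV)^2$, $dt=r\,ds$. At zero energy they satisfy
\begin{equation}\label{E:LC}
U_{ss}=UV^2(2U^2+V^2),\qquad V_{ss}=VU^2(U^2+2V^2),
\end{equation}
and $2(U_s^2+V_s^2)=1+2U^2V^2r$.

At $p$ we have $y,y'\ge\alpha/4>0$, so we can choose $U,V>0$. Moreover $2V^2=r-x$, and at $p$
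\[
(r-x)'=x'\left(\frac xr-1\right)+\frac{yy'}r>0 .
\]
By \eqref{E:LC}, $V$ increases for all later times. Thus $V\ge V_0>0$, uniformly in $p$. There is no collision, and the solution exists for all $t\ge0$. Next,
\[
(r^2/2)''=1/r+2y^2,
\]
so $r^2$ is convex and unbounded. For every $\rho$, the solution enters the open forward invariant set $\{r>\rho,\ r'>0\}$. By compactness, $r\to\infty$ uniformly in $p$.

Suppose that the solution meets $\Sigma_\pm$ at some $t>0$. There $r'<0$, so $r(t)<r(0)$ by convexity. On $\Sigma_+$ this contradicts the growth of $r-x$. On $\Sigma_-$ we would have $(r-x)'<0$, which is again impossible. This proves (1).

The sets $\mathcal G_\pm=\{\pm y>1,\ \pm y'>0\}$ are open and forward invariant, and $\pm\alpha>1>\eta$ in them. Let $p$ be on the outer edge. Since $|x'(0)|\le1$, and $|x''|\le4/L^2$ while $x\ge L/2$, we have $x\ge L/2$ on $[0,L/4]$. On this interval $y''\ge y/2$, so $y'>0$ and $y\ge(\eta/4)\cosh(t/\sqrt2)$. We fix $L$ so large that this bound exceeds $1$ at $t=L/4$. Then the solution enters $\mathcal G_+$.

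As $a\to0$, the inner edge shrinks to the point $\alpha=\beta=0$. For that point the solution of \eqref{E:LC} is $V=0$, $U=\sqrt L-s/\sqrt2$. We fix $a$ so small that every solution from the inner edge reaches a state with $U<0$ and $U_s<0$. From then on both $|U|$ and $V$ increase. Since $r\to\infty$, the function $y=2UV$ decreases to $-\infty$, and the solution enters $\mathcal G_-$. By compactness of the edges, (2) holds for all large $T$.

Finally, Lemma \ref{L:cone} and the uniform growth of $r$ show that, for large $T$, all the states at time $T$ are in $\mathcal O$. If in addition $|\alpha(T)|\le\eta$, then $|y(T)|\le\eta$, and so $|U|\le\eta/(2V_0)$. Hence $x=2U^2-r<-L$ when $T$ is large enough.
\end{proof}

\subsection{The excursion and the return map}

The conclusions of Lemma \ref{L:zero}, restricted to $0\le t\le T$, are open conditions on a compact family of collision-free arcs. For small $t>0$, (1) follows from transversality. By Proposition \ref{P:limit}, they persist for the reduced flow on the level $H_\delta=m_1m_2e$ when $e$ and $\delta$ are small. Fix such an $e<0$. Let $D$ be the compact set of points of the four quadrilaterals for which $|\alpha(T)|\le\eta$. For $p\in D$, let $\tau(p)$ be the first time $t\geq T$ at which $|\alpha|=\eta$ or $|x|=L$.

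First take $\delta=0$. By Lemma \ref{L:cone} the solution stays in $\mathcal O$ on $[T,\tau(p)]$. We claim that $\tau(p)$ is finite. Otherwise the solution never enters $\mathcal C$ after time $T$, because $|\alpha|$ grows exponentially there. Then $\beta\to0$ and $\alpha\to0$. Since $e<0$, the last equation in \eqref{E:ab} forces $r$ to be bounded. But then $x''$ has a constant sign and is bounded away from zero, which contradicts the boundedness of $x$.

The stopping conditions are met transversally. If $|\alpha|=\eta$ at time $\tau(p)$, the state is in $\mathcal C$ and $|\alpha|'>0$. If $|x|=L$, the state is in $\Sigma_+\cup\Sigma_-$ and $x'\ne0$. So $\tau$ is continuous and bounded on $D$, and all these arcs lie in a compact collision-free set. It follows, again by Proposition \ref{P:limit}, that for small $\delta>0$ and for energies near the chosen one, $\tau$ is still finite and continuous on $D$ and the endpoint is still in $\mathcal O$.

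Let $\Pi(p)$ be this endpoint, and let $K$ be the compact set of those $p\in D$ for which $\Pi(p)$ belongs to one of the quadrilaterals. By (1), $\Pi|_K$ is the first return map to $\Sigma_+\cup\Sigma_-$.

\begin{lemma}\label{L:stretch}
For all $j,\sigma,\sigma'$, every path in $I_{j,\sigma}$ that joins the inner and outer edges has a subpath in $K$ whose image under $\Pi$ lies in $I_{-j,\sigma'}$ and joins its inner and outer edges.
\end{lemma}

\begin{proof}
By (2) there is a subpath in $D$ along which $\alpha(T)$ goes from $\eta$ to $-\eta$, or conversely. At its ends $\tau=T$, so $\alpha(\Pi(p))$ also runs between $\eta$ and $-\eta$. Choose a smaller subpath on which $\sigma'\alpha(\Pi(p))$ takes the values $a$ and $\eta$ at the ends and lies strictly between them elsewhere. In its interior the stopping condition must be $|x|=L$, and by continuity this also holds at the ends. By (3), $\Pi(p)\in\Sigma_{-j}$. Since $\Pi(p)\in\mathcal O$ and $|\alpha|\ge a$, we have $|\beta|<|\alpha|/2$.
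\end{proof}

Applying the lemma repeatedly, we see that every finite sequence of quadrilaterals with alternating first index is followed by an orbit of $\Pi|_K$. By compactness the same is true of every bi-infinite sequence.

For periodic sequences we use the following theorem of Papini and Zanolin \cite{PZ}. Let $R$ be a topological rectangle with two distinguished opposite sides, let $K'\subset R$ be compact, and let $\psi:K'\to R$ be continuous. If every path in $R$ joining the distinguished sides has a subpath in $K'$ whose image joins those sides, then $\psi$ has a fixed point. We apply it to an iterate of $\Pi$, on the set of points that follow one period of the sequence. We have proved the following.

\begin{proposition}\label{P:hyp}
There is $e<0$ with the following property. For all small $\delta>0$ and all values of $H_\delta$ in a fixed neighborhood of $m_1m_2e$, the section $\Sigma_+$ contains a compact set $\Lambda_0$, invariant under $\Pi^2$, on which $\Pi^2$ is semiconjugate to the full shift on four symbols. Every periodic sequence is realized by a periodic point.
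\end{proposition}

\section{Spherical case}\label{S:sph}

Now let $\kappa=1$ and $n\ge2$. We consider oscillations of large amplitude across $\Gamma$. In \eqref{E:limit}, replace $(x,y)$ by $\eps^{-1/3}(\sqrt\eps\,\xi,y)$. This gives
\begin{equation}\label{E:sph}
\xi_i''=-\eps\sum_{j\ne i}\frac{m_j\xi_{ij}}{r_{ij}^3},\qquad
y_i''+y_i=-\eps\sum_{j\ne i}\frac{m_jy_{ij}}{r_{ij}^3},
\end{equation}
where now $r_{ij}^2=\eps\xi_{ij}^2+y_{ij}^2$. We work on the level $H_0=\eps^{-2/3}/2$, which is
\begin{equation}\label{E:level}
\|y\|^2+\|y'\|^2+\eps\|\xi'\|^2-2\eps\sum_{i<j}\frac{m_im_j}{r_{ij}}=1 .
\end{equation}
Put $\ell=\log(1/\eps)$ and $z=(y'+iy)e^{-it}\in E\otimes\mathbb C$. Then
\begin{equation}\label{E:z}
y'+iy=ze^{it},\qquad z_i'=-\eps\sum_{j\ne i}\frac{m_jy_{ij}e^{-it}}{r_{ij}^3}.
\end{equation}

Define $\mathcal F_i(z)=\sum_{j\ne i}m_jz_{ij}/|z_{ij}|^3$. Let $b\in E$ minimize $\sum m_im_j/|b_{ij}|$ subject to $\|b\|=1$ and $b_1<\dots<b_n$. This is a collinear central configuration, so $\mathcal F(b)=\lambda b$ with $\lambda>0$. For $q\in E$ with distinct entries we also define
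\[
g_i(q)=\sum_{j\ne i}\frac{2m_j}{|b_{ij}|\,q_{ij}} .
\]
Our solutions will have $y$ close to $b\sin t$. All the bodies then cross $\Gamma$ almost together, and their order along $\Gamma$ at each crossing provides the symbols.

\subsection{One crossing}

\begin{lemma}\label{L:cross}
Let $(q^-,q)$ range over a compact subset of $E^2$ on which the entries of $q$ are distinct. Consider the solution of \eqref{E:sph} which at $t=-\pi/2$ has
\[
\xi=\frac{q^-+q}2,\qquad \xi'=v:=\frac{q-q^-}\pi,\qquad z=z^0=b+O(\ell^{-1/2}).
\]
There is $t_0\in(0,1)$ such that, for small $\eps$, the solution exists on $[-\pi/2,2]$ and the following hold uniformly.
\begin{enumerate}
\item For $|t|\le t_0$ the $\xi_i$ are strictly ordered like the $q_i$. For $|t|\ge t_0$ the $y_i$ are strictly ordered like the $b_i\sin t$. Throughout, $z=z^0+O(\sqrt\eps)$.
\item On $[1,2]$ we have $\xi'\to v-g(q)$ and $\xi\to q+t(v-g(q))$ as $\eps\to0$.
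\item On $[1,2]$ we have $z=z^0+i\eps\ell\,\mathcal F(z^0)+O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $2c_0$ be a lower bound for the $|q_{ij}|$. For $|t|\ge t_0$, and as long as $z$ is close to $b$, the $y_{ij}$ stay away from zero, so $\xi''$ and $z'$ are $O(\eps)$.

On $|t|\le t_0$, suppose provisionally that $|\xi_{ij}-q_{ij}|\le c_0$ and that $z$ is close to $b$. Then $|y_{ij}'|\ge|b_{ij}|/3$. Using $y_{ij}$ as the variable of integration, we get
\[
\int\frac{\eps\,dt}{r_{ij}^3}\le C,\qquad \int\frac{\eps|y_{ij}|\,dt}{r_{ij}^3}\le C\sqrt\eps ,
\]
with $C$ independent of $t_0$. Thus $z=z^0+O(\sqrt\eps)$, and $\xi'$ has a bound independent of $t_0$. If we choose first $t_0$ and then $\eps$ small, the provisional assumptions hold with strict inequalities, and so they never fail. This proves (1).

For each $t_1\in(0,t_0)$, the integral of $\eps\xi_{ij}/r_{ij}^3$ over $|t|\ge t_1$ tends to zero. On $|t|\le t_1$, both $\xi_{ij}-q_{ij}$ and $|y_{ij}'|-|b_{ij}|$ are $O(t_1)+o(1)$. Moreover,
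\[
\int_\R\frac{\eps\xi\,dy}{(\eps\xi^2+y^2)^{3/2}}=\frac2\xi\qquad(\xi\neq0).
\]
Letting $\eps\to0$ and then $t_1\to0$, we find that the total impulse on body $i$ tends to $-g_i(q)$ and is concentrated at $t=0$. This gives (2).

To prove (3), fix a pair $i,j$ and drop the indices. Write $z^0_{ij}=\varrho e^{i\phi}$ with $\varrho$ real and $\phi$ small. By (1), $y$ vanishes at a time $t_*=-\phi+O(\sqrt\eps)$. On a fixed small symmetric interval $|y|\le y_0$ we have
\[
y'=\varrho\big(1+O(\sqrt\eps+y^2)\big),\qquad
e^{-it}=e^{-it_*}\Big(1-\frac{iy}\varrho+O(\sqrt\eps\,|y|+y^2)\Big).
\]
Put $R^2=\eps\xi(t_*)^2+y^2$. Since $\xi'$ is bounded, $r^2=R^2+O(\eps|y|)=R^2(1+O(\sqrt\eps))$. The times outside this interval contribute $O(1)$ to the following integral, so
\[
\int\frac{ye^{-it}}{r^3}\,dt=\frac{e^{-it_*}}{|\varrho|}\int_{-y_0}^{y_0}\frac{y-iy^2/\varrho+O(\sqrt\eps\,|y|+|y|^3)}{R^3}\,dy+O(1).
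\]
The term $y/R^3$ is odd. The integral of $y^2/R^3$ is $\ell+O(1)$, and the error term has a bounded integral. The result is $-i\ell z^0_{ij}/|z^0_{ij}|^3+O(1)$. Now (3) follows from \eqref{E:z}.
\end{proof}

\subsection{The return map}

Let $(\mathcal Ac)_i=\sum_{j\neq i}m_jc_{ij}/|b_{ij}|^3$. This operator is self-adjoint on $E$, and $\mathcal Ab=\lambda b$. A lemma of Conley (see \cite{Pa}) says that $\mathcal A-\lambda$ is positive definite on $b^\perp$. We recall the reason. In the coordinates $c_{k+1}-c_k$, the off-diagonal entries of $\mathcal A$ are negative and the eigenvector $b$ is positive. By the Perron--Frobenius theorem, $\lambda$ is simple and is the smallest eigenvalue.

For real $c_1,c_2$ we have $D\mathcal F(b)(c_1+ic_2)=-2\mathcal Ac_1+i\mathcal Ac_2$. Hence the real linear map $\mathcal L=i(D\mathcal F(b)-\lambda)$ of $b^\perp\otimes\mathbb C$ is
\[
\mathcal L(c_1+ic_2)=-(\mathcal A-\lambda)c_2-i(2\mathcal A+\lambda)c_1 .
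\]
It is diagonalizable over $\R$. Its eigenvalues are $\pm\sqrt{(\lambda'-\lambda)(2\lambda'+\lambda)}\neq0$, where $\lambda'$ runs over the eigenvalues of $\mathcal A$ on $b^\perp$. Choose a real basis $e_1,\dots,e_{2n-4}$ of eigenvectors, with eigenvalues $\nu_l$, and put $N=\operatorname{diag}(\nu_l)$. For $n=2$ this space is trivial.

Consider the section $\langle b,y'\rangle=0$ of the level \eqref{E:level}. It has one piece near $y=-b$ and one near $y=b$. On the piece near $\pm b$ we introduce coordinates $(q^-,q,\gamma)$ by
\[
q^-=\xi-\tfrac\pi2\xi',\quad q=\xi+\tfrac\pi2\xi',\quad
\pm(y-iy')=\zeta b+c,\quad c=\ell^{-1/2}\sum_l\gamma_le_l .
\]
The real number $\zeta$ is determined by \eqref{E:level}, and $\zeta=1+O(\ell^{-1})$ for bounded values of the coordinates.

\begin{lemma}\label{L:return}
On any compact set of $(q^-,q,\gamma)$ on which the entries of $q$ are distinct, the first return map is defined for small $\eps$ and exchanges the two pieces. It has the form
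\begin{equation}\label{E:return}
(q^-,q)\mapsto\big(q,\ 2q-q^--\pi g(q)\big)+R_1,\qquad
\gamma\mapsto\gamma+\vartheta\,(N\gamma+R_2),
\end{equation}
where $\vartheta=\eps\ell$ and $R_1,R_2\to0$ uniformly as $\eps\to0$.
\end{lemma}

\begin{proof}
By the symmetry $y\mapsto-y$ we may start near $y=-b$, at time $-\pi/2$. Then $z^0=\zeta b+c$. Since $\mathcal F(z^0)=\lambda b+D\mathcal F(b)c+O(\ell^{-1})$, Lemma \ref{L:cross} gives
\[
z(t)=(1+i\eps\ell\lambda)z^0+\eps\ell\,\mathcal Lc+O(\eps),\qquad t\in[1,2].
\]
The function $\langle b,y'\rangle$ is $\cos t+o(1)$, and for $|t|\ge1$ its derivative is $-\sin t+o(1)$. So there is a transverse first return at a time $\pi/2+\theta$ with $\theta$ small. At that time $y-iy'=ze^{i\theta}$. The product of this vector with $b$ must be real, which gives $\theta=-\eps\ell\lambda+O(\eps)$. The new value of $c$ is therefore $c+\eps\ell\,\mathcal Lc+O(\eps)$, so $R_2=O(\ell^{-1/2})$. The formula for $(q^-,q)$ follows from Lemma \ref{L:cross}(2).
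\end{proof}

\subsection{Symbolic dynamics}

Let $o_+$ be the natural order of the labels and $o_-$ the reverse order. An \emph{itinerary} is a bi-infinite sequence of orders $(o_k)$ made of consecutive blocks
\begin{equation}\label{E:block}
(o,\ o',\ o_+,\ o_+,\ o_-,\ o_-),
\end{equation}
where $o$ and $o'$ are arbitrary in each block. Any six consecutive terms include both $o_+$ and $o_-$. When $R_1=0$, the first part of \eqref{E:return} is the recurrence
\begin{equation}\label{E:rec}
q^{k+1}-2q^k+q^{k-1}=-\pi g(q^k).
\end{equation}
A solution \emph{follows} the itinerary if the entries of $q^k$ are strictly ordered by $o_k$ for all $k$.

\begin{lemma}\label{L:rec}
There is $C$, depending only on the masses, such that every bounded solution of \eqref{E:rec} following an itinerary satisfies $\|q^k\|<C$ and $|q^k_{ij}|>1/C$. An itinerary of period $p$ is followed by exactly one $p$-periodic solution, and this solution is nondegenerate.
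\end{lemma}

\begin{proof}
Put $I_k=\|q^k\|^2$ and $D_k=\|q^{k+1}-q^k\|^2$. Each $q_{ij}$ changes sign within any six consecutive indices. Hence
\begin{equation}\label{E:coercive}
I_k\le5(D_k+\dots+D_{k+4}).
\end{equation}
The quantity $\langle q,g(q)\rangle=\sum_{i<j}2m_im_j/|b_{ij}|=:g_0$ is constant, so \eqref{E:rec} gives
\[
I_{k+1}-2I_k+I_{k-1}=D_k+D_{k-1}-2\pi g_0 .
\]
Multiply by $\chi_k=(9/10)^{|k-k_0|}$ and sum by parts. The second difference of $\chi$ is at most $\chi_k/90$, and $\sum\chi_k=19$. Therefore
\[
\sum\chi_kD_k\le38\pi g_0+\frac1{90}\sum\chi_kI_k .
\]
On the other hand, \eqref{E:coercive} gives $\sum\chi_kI_k\le25(10/9)^4\sum\chi_kD_k\le40\sum\chi_kD_k$. The two inequalities bound $I_{k_0}$ uniformly. Then \eqref{E:rec} bounds $g(q^k)$.

Now cut the ordered entries of $q^k$ at any gap, and sum $m_ig_i(q^k)$ over the labels $i$ to the right of it. The internal terms cancel. What remains is the sum of the positive numbers $2m_im_j/(|b_{ij}|q^k_{ij})$, with $i$ to the right and $j$ to the left of the gap. So every gap has a uniform lower bound.

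The $p$-periodic solutions following the itinerary are the critical points of
\[
W=\sum_{k\bmod p}\left(\frac{\|q^{k+1}-q^k\|^2}{2\pi}-\sum_{i<j}\frac{2m_im_j}{|b_{ij}|}\log|q^k_{ij}|\right)
\]
on the open convex cone defined by the orders $o_k$. The Hessian of $W$ is positive definite. By \eqref{E:coercive}, $W\to+\infty$ at infinity and at the boundary of the cone. Hence $W$ has exactly one critical point, and it is nondegenerate.
\end{proof}

For each order $o$, let $B_o$ be the compact convex set of those $(q^-,q,\gamma)$ for which
\[
\|q^-\|,\|q\|\le C,\qquad q\text{ is ordered by }o,\qquad |q_{ij}|\ge1/C,\qquad |\gamma_l|\le1 .
\]
These sets are disjoint. Let $B$ be their union.

\begin{lemma}\label{L:degree}
There is $\eta_0>0$ with the following property. Let $\Pi_0,\Pi_1$ be continuous maps on $B$ of the form \eqref{E:return}, with $0<\vartheta<\eta_0$ and $|R_1|,|R_2|<\eta_0$. Then, for every itinerary whose period $p$ is a multiple of $6$, there is a $p$-periodic sequence $Z^k\in B_{o_k}$ with $Z^{k+1}=\Pi_{k\bmod2}(Z^k)$.
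\end{lemma}

\begin{proof}
Multiply $R_1$ and $R_2$ by $s\in[0,1]$, and call the resulting maps $\Pi^s_0,\Pi^s_1$. Consider on $\prod_{k\bmod p}B_{o_k}$ the map
\[
(Z^k)\longmapsto\big(Z^{k+1}-\Pi^s_{k\bmod2}(Z^k)\big).
\]
We claim that it has no zeros on the boundary if $\eta_0$ is small, independently of the itinerary and of $p$.

Take $\eta_0<|\nu_l|<1/\eta_0$ for all $l$. If $\nu_l>0$ and $|\gamma^k_l|=1$, then $|\gamma_l^{k+1}|>1$, which is impossible. If $\nu_l<0$, then $|\gamma_l^{k+1}|\le1-\vartheta|\nu_l|+\vartheta\eta_0<1$ for every $k$. So at a zero the $\gamma$ coordinates are interior.

Suppose that, for a sequence $\eta_0\to0$, there are zeros with some $(q^-,q)$ coordinate on the boundary. Shift the indices by multiples of $6$ so that this happens at an index between $0$ and $5$, and take a diagonal subsequence. In the limit we obtain a bounded solution of \eqref{E:rec} that follows an itinerary and has, at some index, $\|q^k\|=C$ or $|q^k_{ij}|=1/C$. This contradicts Lemma \ref{L:rec} and proves the claim.

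For $s=0$ the map is a product. Its $\gamma$ part is linear and invertible, because $|1+\vartheta\nu_l|\ne1$. By Lemma \ref{L:rec}, its other part has exactly one zero, which is interior and nondegenerate. The Brouwer degree is thus $\pm1$ for every $s$, and there is a zero for $s=1$.
\end{proof}

Fix $\eps$ so small that Lemmas \ref{L:return} and \ref{L:degree} apply on $B$. The arcs from $B$ to their first return form a compact collision-free family, and they meet the section transversally. By Proposition \ref{P:limit}, for small $\delta>0$ and for nearby energies, the return map $\Pi$ of the reduced flow on $S^2$ still satisfies the hypotheses of Lemma \ref{L:degree}. The strict orderings of Lemma \ref{L:cross}(1) persist as well.

Let $\Lambda_0$ be the set of points, in the piece of the section near $y=-b$, whose full orbit under $\Pi$ visits the sets $B_{o_k}$ according to some itinerary with a block starting at $k=0$. This set is compact and invariant under $\Pi^6$. The map that assigns to a point its sequence of pairs $(o,o')$ in \eqref{E:block} is continuous. Its image contains all periodic sequences, so it is onto.

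Along an orbit that follows \eqref{E:block}, the configuration passes successively through $\mathcal Y_-,\mathcal X_o,\mathcal Y_+,\mathcal X_{o'},\mathcal Y_-$, and so on. The block therefore contributes the braid
\[
\mathfrak b_o\mathfrak b_{o'}^{-1}\,\mathfrak b_{o_+}\mathfrak b_{o_+}^{-1}\,\mathfrak b_{o_-}\mathfrak b_{o_-}^{-1}=\mathfrak b_o\mathfrak b_{o'}^{-1}.
\]
Together with Proposition \ref{P:braids}, this proves the following.

\begin{proposition}\label{P:sph}
For all small $\delta>0$ and all values of $H_\delta$ in a fixed open interval, the map $\Pi^6$ has a compact invariant set $\Lambda_0$ on which it is semiconjugate to the full shift on $(n!)^2$ symbols. Every periodic sequence is realized by a periodic point. Every conjugacy class of $P_n$ is the braid type of the loop $(x_i(t),y_i(t))_{i=1}^n$ along one of the corresponding periodic orbits.
\end{proposition}

\section{Intrinsic description}\label{S:int}

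We now state the results without coordinates. Recall that the total mass is normalized to $1$. We say that a solution has \emph{drift} $\omega$ if its momentum equals that of a unit mass moving along some geodesic with speed $\omega$. After an isometry this momentum is $\mu_\omega$. Up to a constant factor, $\omega^2$ is the value of the quadratic Casimir function $\mathsf C$ of $J$.

\begin{theorem}\label{T:two}
Consider two bodies with arbitrary positive masses in $\mathcal H^2$ or on $S^2$.
\begin{enumerate}
\item For every sufficiently large drift there is an open interval of energies with the following property. On each of these energy levels, the reduced flow has a compact invariant set without singular configurations, which has positive topological entropy and contains infinitely many periodic orbits.
\item If $F$ is a real analytic first integral that is invariant under orientation preserving isometries, then $dF\wedge dh\wedge d\mathsf C\equiv0$.
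\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lambda_0$ be the set given by Proposition \ref{P:hyp} or \ref{P:sph}, and let $P$ be $\Pi^2$ or $\Pi^6$, respectively. The entropy of $P$ on $\Lambda_0$ is at least $\log4$. The return times are bounded, so the orbits through $\Lambda_0$ form a compact invariant set on which the flow has positive entropy. This proves (1).

For two bodies the section is a surface. Let $\Sigma$ be a connected open coordinate domain in it that contains $\Lambda_0$ and does not depend on the parameters. In $\mathcal H^2$ we take a slight enlargement of $\Sigma_+$, and on $S^2$ a large disc in the coordinates $(q^-,q)$. By transversality, $P$ extends to an analytic local diffeomorphism near $\Lambda_0$, which preserves $F$. It is injective on $\Lambda_0$, being an iterate of a first return map, and hence it is injective on a neighborhood of $\Lambda_0$. By Proposition \ref{P:app}, $F$ is constant on $\Sigma$.

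This holds for an open set of pairs $(\omega,h)$. Every momentum near $\mu_\omega$ is carried to some $\mu_{\omega'}$ by an isometry near the identity. Therefore the sections $\Sigma$, moved by the flow and by $G$, cover an open subset of phase space on which $F$ is a function of $h$ and $\mathsf C$. The analytic form $dF\wedge dh\wedge d\mathsf C$ vanishes there. Since the phase space is connected, it vanishes everywhere.
\end{proof}

\begin{theorem}\label{T:braids}
Consider $n\ge2$ bodies with arbitrary positive masses on $S^2$. For every sufficiently large drift $\omega$ there is an open interval of energies on each of which the following statements hold.
\begin{enumerate}
\item Every conjugacy class of $P_n$ is the braid type of a collision-free solution that is periodic in a uniformly rotating frame. The bodies stay in a disc of radius $O(\omega^{-2/3})$, uniformly in the braid, whose center moves along a great circle. The braid is the one traced in this disc.
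\item Every free homotopy class of loops of $n$ distinct labelled points on $S^2$ is realized, in the rotating frame, by one of these solutions.
\item The reduced flow has a compact invariant set of positive topological entropy.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a reduced periodic orbit from Proposition \ref{P:sph} and lift it to $J^{-1}(\mu_\omega)$. Follow the longitude of its center continuously. In one period the state is rotated by the increment of this longitude. Hence the solution is periodic in the frame that turns uniformly by the same angle in the same time. In that frame the longitude of the center is a periodic real function, so it can be deformed to a constant without changing the homotopy class of the loop. The resulting loop is $(\delta x_i,\delta y_i)_{i=1}^n$, up to a common displacement. The coordinates stay in one compact set for all the orbits, and $\delta=\omega^{-2/3}$. This proves (1).

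By general position, every loop of configurations on $S^2$ can be deformed so as to avoid a given point, and then shrunk into a small disc. So (2) follows from (1). Statement (3) is proved like Theorem \ref{T:two}(1).
\end{proof}

\begin{remark}
The theorems require a large drift, and the solutions in Theorem \ref{T:braids} are periodic only up to a rotation, as are those in \cite{MM}. The oscillation across $\Gamma$ used in section \ref{S:sph} comes from the positive curvature. We do not obtain Theorem \ref{T:braids} in $\mathcal H^2$ or in the Euclidean plane.
\end{remark}

\appendix
\section{}

We prove here a general fact about analytic maps of surfaces. The usual argument \cite{Mos} assumes a hyperbolic invariant set, whereas we only have a semiconjugacy.

\begin{proposition}\label{P:app}
Let $\Sigma$ be a connected real analytic surface, and let $P$ be a continuous injective map from an open set $\mathcal U\subset\Sigma$ into $\Sigma$. Suppose that $\Lambda_0\subset\mathcal U$ is compact and invariant, and that $P|_{\Lambda_0}$ is semiconjugate to the full shift on at least two symbols. Then every real analytic function $F$ on $\Sigma$ with $F\circ P=F$ on $\mathcal U$ is constant.
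\end{proposition}

\begin{proof}
Choose a point of $\Lambda_0$ whose sequence of symbols has a dense orbit under the shift. Let $\Lambda_1$ be the closure of its orbit. Then $\Lambda_1$ realizes all sequences, and $F$ takes a constant value $F_0$ on it.

Suppose that $F$ is not constant. By Puiseux's theorem, $\mathcal Z=F^{-1}(F_0)$ is a locally finite graph. Choose a finite graph $\mathcal Z_0\subset\mathcal Z\cap\mathcal U$ that is a neighborhood of $\Lambda_1$ in $\mathcal Z$. Include its relative boundary in its vertex set $\mathcal V$. Subdivide so that all the points of $\Lambda_1$ on any one edge have the same initial symbol.

Let $\mathcal V_k$ be the set of points of $\mathcal Z_0$ that reach $\mathcal V$ in fewer than $k$ iterations without leaving $\mathcal Z_0$. Since $P$ is injective, $\mathcal V_k$ has at most $k|\mathcal V|$ points. So $\mathcal Z_0\setminus\mathcal V_k$ consists of $O(k)$ open arcs.

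Take one of these arcs that meets $\Lambda_1$. By induction on $j<k$, its image under $P^j$ is a connected subset of $\mathcal Z$ that meets $\Lambda_1$ and avoids $\mathcal V$. It therefore lies in a single edge of $\mathcal Z_0$. Thus all the points of $\Lambda_1$ on the arc share their first $k$ symbols. It follows that $\Lambda_1$ realizes only $O(k)$ words of length $k$. But it realizes at least $2^k$, a contradiction.
\end{proof}

\end{document}
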